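\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fH}{\mathfrak H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\title{Edge spectrum and sharp spectral estimates for one-dimensional high-contrast periodic problems on a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectral asymptotics of a one-dimensional high-contrast operator of period $\ep$ on a bounded interval, for an arbitrary measurable soft component, arbitrary positions of the end-points, and Dirichlet, Neumann, mixed or coupled boundary conditions. The spectrum is approximated by the limit Bloch bands together with an explicit set of edge eigenvalues. At frequency $k$ the error is $O(\ep+\ep^2k^3)$ in general, and $O(\ep+\ep^2k^2)$ for layered media with stiff ends. Both bounds are optimal. The edge eigenvalues cannot be omitted, contrary to a statement in the literature. For a generic interval with stiff ends, the spectra converge to the Bloch bands if and only if the boundary conditions are Dirichlet and the soft component, with its coefficient, is symmetric about every stiff layer. For all other boundary conditions they have no limit.
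\end{abstract}

\section{Introduction}

\subsection{Background and earlier work}

Periodic composites in which the contrast between the components is tied to the period have limit spectra with gaps, as was shown by Zhikov \cite{Zh} for soft inclusions in a connected stiff matrix. In one dimension the stiff component is disconnected. This case was studied by Cherednichenko, Cooper and Guenneau \cite{CCG} for one soft layer per period. They proved that on the whole line the spectra converge to a union $\Sigma$ of bands. Their Theorem 3.1 asserts that the limit on a bounded interval is also $\Sigma$, whatever the boundary conditions. (Throughout, the statements and numbering of \cite{CCG} are those of the arXiv version.)

The whole-line result has since been made quantitative. Cherednichenko and Kiselev \cite{CK} obtained norm-resolvent estimates of order $\ep^2$ for piecewise constant coefficients, and indicated an extension, with a larger error, to spectral parameters of order $\ep^{-\omega}$, $\omega<2$. Cherdantsev, Cherednichenko and Cooper \cite{CCC} proved an estimate of order $\ep^2$ for bounded measurable coefficients and one soft layer per period. It gives the rate $c_n\ep^2$ for the $n$th band. A general framework for estimates of this type is developed in \cite{CKS}.

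For moderate contrast and high frequencies, it is known that a boundary produces additional spectrum. This boundary layer spectrum was introduced by Allaire and Conca \cite{AC}, and Castro and Zuazua \cite{CZ} showed that it fills the gaps if all values of $\ep$ are allowed. See also \cite{CC} for layered elastic media, \cite{CDGTW} for a qualitative description by half-space operators, and \cite{LZ} for interface modes in one dimension.

Here we return to the high-contrast problem on a bounded interval. We show that \cite[Theorem 3.1]{CCG} fails as stated, replace it by an approximation theorem with optimal error bounds, and find exactly when its conclusion holds.

\subsection{Problem setup}

Let $F_0\subset\R$ be a measurable $1$-periodic set such that $Q_0:=F_0\cap[0,1)$ has positive measure. Let $F_1$ be its complement, and let $\chi_0,\chi_1$ be the indicator functions of these sets. Let $p>0$ be $1$-periodic with $p,p^{-1}\in L^\infty(\R)$. For a bounded interval $(a,b)$ and $\ep\in(0,1]$, we denote by $S^\ep$ the spectrum of the operator in $L^2(a,b)$ given by the form
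\begin{equation}\label{form}
\int_a^b p(x/\ep)\bigl(\ep^2\chi_0(x/\ep)+\chi_1(x/\ep)\bigr)u'\overline{v'}\,dx,\qquad u,v\in\fH .
\end{equation}
As in \cite{CCG}, $\fH$ is any closed subspace of $H^1(a,b)$ containing $C_0^\infty(a,b)$. Equivalently,
\[
\fH=\{u\in H^1(a,b):(u(a),u(b))\in\fh\}
\]
for a subspace $\fh\subset\C^2$. The Dirichlet and Neumann problems correspond to $\fh=\{0\}$ and $\fh=\C^2$. The one-dimensional subspaces give mixed, quasiperiodic and other coupled conditions.

A \emph{stiff layer} is a maximal open interval on which $\chi_0=0$ a.e. We call $\ep$ \emph{admissible} if $a/\ep$ and $b/\ep$ lie in stiff layers. We speak of the \emph{layered case} if $Q_0$ is a finite union of intervals and $\ep$ is admissible. The standing assumptions of \cite{CCG} are that $Q_0$ is one interval and $\ep$ is admissible. For other $\ep$, that paper alters the coefficient near the end-points, whereas we keep (\ref{form}). Our counterexamples to \cite[Theorem 3.1]{CCG} need only admissible $\ep$, for which the two conventions agree.

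We write $\lim S^{\ep_j}=S$ if every point of $S$ is the limit of a sequence $\lambda_j\in S^{\ep_j}$, and all accumulation points of all sequences $\lambda_j\in S^{\ep_j}$ lie in $S$. Unless stated otherwise, the constants $C,c>0$ depend only on $F_0$, $\fh$, upper bounds for $p$ and $p^{-1}$, and a lower bound for $b-a$.

\subsection{Outline of the results and of the method}

Section \ref{sec:limit} introduces the bands $\Sigma$ and the edge spectrum $\E$. Theorem \ref{main} compares $S^\ep$ with $\Sigma\cup\E$, uniformly in the frequency and in the positions of the end-points. Theorems \ref{edge} and \ref{class} decide when $\E$ is present, and Theorem \ref{sharp} shows that the error bounds are optimal.

After rescaling, $\ep$ controls both the contrast and the length of the interval, and we treat these two roles separately. For the contrast, we split off the functions that are constant on the stiff component, as in \cite{CCG,CKS}. A frequency-dependent version of the Poincar\'e-type inequality \cite[Proposition 3.2]{CCG} then controls a Schur complement. For the length, we apply the IMS localisation formula \cite{CFKS} to the square of a shifted first-order operator. Shifted squares and cut-offs are familiar tools in the study of spectral pollution, see \cite{DP,CCL}. Our cut-offs vary only on the soft component, which makes the error independent of both contrast and frequency.

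The existence of edge eigenvalues for non-Dirichlet conditions follows from a sum rule. It extends to arbitrary coefficients the classical fact that a uniform chain of masses and springs has a surface mode when its end mass is less than half of the others. The Dirichlet case rests on Krein's uniqueness theorem for strings. It parallels the known relation between even potentials and the position of Dirichlet eigenvalues for Hill's operator, see \cite{GT}.

\section{Limit analysis for the line and for half-lines}\label{sec:limit}

Let $G$ be the line $\R$, an interval $I=(s,t)$ of length $L\ge1$, or the disjoint union
\[
\Gamma=(s,\infty)\sqcup(-\infty,t),\qquad s,t\in\R .
\]
Set $\fH_G:=\{u\in H^1(G):(u(s),u(t))\in\fh\}$, with no condition if $G=\R$. Let $A^\ep_G$ be the operator in $L^2(G)$ given by
\[
\fa^\ep[u]:=\int_Gp(\chi_0+\ep^{-2}\chi_1)|u'|^2,\qquad u\in\fH_G .
\]
The substitution $y=x/\ep$ shows that $S^\ep=\sigma(A_I^\ep)$ for $s=a/\ep$, $t=b/\ep$. We also put
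\[
\fa^0[u]:=\int_Gp\chi_0|u'|^2,\qquad V_G:=\{u\in\fH_G:\chi_1u'=0\}.
\]
The form $\fa^0$ on $V_G$ defines a self-adjoint operator $A^0_G$ in the $L^2$-closure $\overline{V_G}$. We write $P$ for the orthogonal projection onto $\overline{V_G}$, and $(\cdot,\cdot)$, $\|\cdot\|$ for the inner product and norm of $L^2$.

All our cut-offs are Lipschitz functions of
\[
\zeta(y):=|Q_0|^{-1}\int_0^y\chi_0,\qquad\text{where }|\zeta(y)-y|\le1 .
\]
Their derivatives vanish a.e.\ on $F_1$. Set $w:=\chi_0/p$. The following description of $A_G^0$ is proved in Appendix A.

\begin{lemma}\label{flux}
If $A^0_Gu=f$, then there is $q\in H^1(G)$ with $q'=-f$, $u'=wq$ and, when $G\neq\R$,
\begin{equation}\label{bc}
(u(s),u(t))\in\fh,\qquad (q(s),-q(t))\in\fh^\perp .
\end{equation}
Conversely, if $u,q\in H^1(G)$ satisfy $u'=wq$ and (\ref{bc}), then $u\in\dom A_G^0$ and $A^0_Gu=-Pq'$.
\end{lemma}

The limit eigenvalue equation is therefore the system
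\begin{equation}\label{ode}
u'=wq,\qquad q'=-\lambda u .
\end{equation}
Let $\Delta(\lambda)$ be half the trace of its transfer matrix over one period, and set
\[
\Sigma:=\{\lambda:\Delta(\lambda)\in[-1,1]\}.
\]
When $Q_0$ is an interval, this is the limit Bloch spectrum of \cite{CCG,CCC}. Since $\Delta(\lambda)=1-\frac\lambda2\int_0^1w+O(\lambda^2)$, we can fix $k_1\ge c$ with $[0,k_1^2]\subset\Sigma$. A \emph{gap} is a bounded component of $\R\setminus\Sigma$.

For $\lambda\in\C\setminus\Sigma$, let $z=z(\lambda)$ be defined by $z+z^{-1}=2\Delta$, $|z|<1$. Up to constant factors, (\ref{ode}) has one solution $(u_+,q_+)$ decaying at $+\infty$ and one solution $(u_-,q_-)$ decaying at $-\infty$. They are multiplied by $z$ under the shifts $y\mapsto y+1$ and $y\mapsto y-1$, respectively. The \emph{edge spectrum} $\E(s,t)$ is the set of $\lambda\notin\Sigma$ such that
\begin{equation}\label{det}
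\begin{array}{ll}
u_+(s)u_-(t)=0 &\text{if }\fh=\{0\},\\[2pt]
q_+(s)q_-(t)=0 &\text{if }\fh=\C^2,\\[2pt]
|\xi_1|^2q_+(s)u_-(t)-|\xi_2|^2u_+(s)q_-(t)=0\quad&\text{if }\fh=\C\xi,\ \xi\ne0 .
\end{array}
\end{equation}
The left-hand side is the determinant of the two conditions (\ref{bc}) on the two-dimensional space of decaying solutions on $\Gamma$. The set $\E(s,t)$ is $1$-periodic in $s$ and in $t$.

\begin{proposition}\label{basic}
\emph{(i)} One has $\sigma(A^0_\R)=\Sigma$ and $\sigma(A^0_\Gamma)=\Sigma\cup\E(s,t)$. The eigenvalues of $A_\Gamma^0$ are exactly the points of $\E(s,t)$.

\emph{(ii)} Each of $A^0_I$ and $A^0_\Gamma$ has at most two eigenvalues in any gap, counted with multiplicity.

\emph{(iii)} If $(s_j,t_j)\to(s,t)$, then $\lim\bigl(\Sigma\cup\E(s_j,t_j)\bigr)=\Sigma\cup\E(s,t)$.
\end{proposition}

\begin{proof}
(i) If $\lambda\in\Sigma$, both Floquet multipliers have modulus one. Hence no non-zero solution of (\ref{ode}) decays in either direction, and there is a solution with $|u|,|q|$ periodic and $u\not\equiv0$. Take $0\neq\eta\in C_0^\infty(1,2)$ and $\eta_n=\eta(\zeta/n)$, on $\R$ or on $(s,\infty)\subset\Gamma$. For large $n$ and $\phi\in V_G$,
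\[
\fa^0(\eta_nu,\phi)-\lambda(\eta_nu,\phi)=\int\eta_n'\bigl(pu\overline{\phi'}-q\overline\phi\bigr)=O(n^{-1/2})\|\phi\|_{H^1},
\]
while $\|\eta_nu\|\to\infty$. Thus $\lambda$ belongs to both spectra. In particular $\Sigma\subset[0,\infty)$.

If $\lambda\notin\Sigma$ and $f\in\overline{V_G}$, variation of constants with the exponentially decaying solutions gives an $H^1$ solution of $u'=wq$, $q'=-\lambda u-f$. On $\R$ it is unique. On $\Gamma$, there is a unique such solution satisfying (\ref{bc}) unless (\ref{det}) holds, in which case $\lambda$ is an eigenvalue. Lemma \ref{flux} now gives (i).

(ii) Suppose that three independent eigenfunctions have eigenvalues in a gap $(\lambda_0-r,\lambda_0+r)$. Their boundary data lie in the two-dimensional space $\fh\oplus\fh^\perp$. Hence some combination $u\ne0$ has $u=q=0$ at $s$ and $t$, and it satisfies $\|q'+\lambda_0u\|<r\|u\|$. Extend $u,q$ by zero from each component of $G$ to a separate copy of $\R$. By Lemma \ref{flux}, one of the extensions $\tilde u$ satisfies $\|(A_\R^0-\lambda_0)\tilde u\|<r\|\tilde u\|$. This contradicts (i).

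(iii) Locally in $\C\setminus\Sigma$, the determinant in (\ref{det}) can be chosen analytic in $\lambda$ and jointly continuous in $(\lambda,s,t)$. Its zeros are real by (i). The claim follows from Hurwitz's theorem.
\end{proof}

\section{Spectral asymptotics on a bounded interval}

\subsection{The approximation result}

We state the estimates in terms of the frequency $k=\sqrt\lambda$, and set
\[
X^\ep:=\sqrt{S^\ep},\qquad Y^\ep:=\sqrt{\Sigma\cup\E(a/\ep,b/\ep)} .
\]

\begin{theorem}\label{main}
Let $\nu=3$ in general and $\nu=2$ in the layered case. Suppose that $k$ belongs to one of the sets $X^\ep$, $Y^\ep$, and that $\ep(1+k)\le c$. Then its distance from the other set is at most
\begin{equation}\label{est1}
C(\ep+\ep^2k^\nu).
\end{equation}
If $k$ lies in a gap of $\sqrt\Sigma$ of length $g$, this distance is also at most
\begin{equation}\label{est2}
C\ep^2(g^{-1}+k^\nu).
\end{equation}
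In particular, if $\ep_j\to0$ and $(a/\ep_j,b/\ep_j)\to(s,t)$ modulo $\mathbb Z^2$, then
\begin{equation}\label{limset}
\lim S^{\ep_j}=\Sigma\cup\E(s,t).
\end{equation}
\end{theorem}

The frequency error thus tends to zero uniformly for $k=o(\ep^{-2/3})$ in general, and for $k=o(\ep^{-1})$ in the layered case. By compactness of the torus, (\ref{limset}) describes all subsequential limits of $S^\ep$.

The proof rests on two propositions. In the first, the layered case means that $Q_0$ is a finite union of intervals and that the end-points of $G$, if any, lie in stiff layers.

\begin{proposition}\label{contrast}
If $\lambda$ belongs to one of $\sigma(A_G^\ep)$, $\sigma(A_G^0)$ and $\ep^2(1+\lambda)\le c$, then its distance from the other is at most $C\ep^2(1+\lambda)^{(\nu+1)/2}$. The constants are independent of $G$.
\end{proposition}

\begin{proposition}\label{length}
There is $L_0\le C$ such that the following hold for $L=t-s\ge L_0$.

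\emph{(i)} For every $\ep\in[0,1]$, the Hausdorff distance between $\sqrt{\sigma(A^\ep_I)}$ and $\sqrt{\sigma(A^\ep_\Gamma)}$ is at most $C/L$. Moreover, every point of $\sqrt{\sigma(A^\ep_\R)}$ is within $C/L$ of $\sqrt{\sigma(A^\ep_I)}$.

\emph{(ii)} A point of one of the sets $\sqrt{\sigma(A^0_I)}$, $\sqrt{\sigma(A^0_\Gamma)}$ that lies in a gap of $\sqrt\Sigma$ of length $g$ is within $C/(gL^2)$ of the other set.
\end{proposition}

\subsection{The limit of infinite contrast}

\begin{lemma}\label{poincare}
For all $\mu\ge1$ and $u\in\fH_G$, there is $r\in u+V_G$ such that
\[
\|r\|^2\le C\|\chi_1u'\|^2,\qquad \fa^0[r]+\mu\|Pr\|^2\le C\mu^{(\nu-1)/2}\|\chi_1u'\|^2 .
\]
\end{lemma}

\begin{proof}
In the general case, divide $G$ into intervals $J$ of length between $1$ and $2$, so that $|J\cap F_0|\ge|Q_0|$. On each $J$, let $r$ vanish at the left end-point and satisfy
\[
r'=\chi_1u'-\frac{\chi_0}{|J\cap F_0|}\int_J\chi_1u' .
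\]
Then $r$ also vanishes at the right end-point. Hence $r\in H^1_0(G)$, $u-r\in V_G$ and $\|r\|_{H^1}\le C\|\chi_1u'\|$. This proves the claim for $\nu=3$.

In the layered case, let $J$ run over the intersections of $G$ with the stiff layers. On each $J$, let $r_0$ be a primitive of $u'$ that vanishes at an end-point of $J$. On the two pieces adjacent to $s$ and $t$, whose lengths we denote by $m_a$ and $m_b$, we require $r_0(s)=r_0(t)=0$. Let $Z\subset L^2(G\cap F_1)$ consist of the functions that are constant on each $J$ and whose pair of values at $s,t$ lies in $\fh$. Put $r=r_0-P_Zr_0$ on $G\cap F_1$, where $P_Z$ is the orthogonal projection onto $Z$. We claim that
\begin{equation}\label{sup}
\sum_J\sup_J|r|^2\le C\|\chi_1u'\|^2 .
\end{equation}
This is clear for $r_0$. On each $J$, the function $P_Zr_0$ is zero or the mean of $r_0$, except on the two end pieces when $\fh=\C\xi$, $|\xi|=1$. There its pair of values is $\kappa\xi$, where, with the supremum taken over these two pieces,
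\[
|\kappa|\le\frac{|\xi_1|m_a+|\xi_2|m_b}{|\xi_1|^2m_a+|\xi_2|^2m_b}\sup|r_0|\le\frac{\sup|r_0|}{\min\{|\xi_j|:\xi_j\ne0\}} .
\]
This proves (\ref{sup}).

Extend $r$ continuously into each soft layer, so that it falls linearly to zero within distance $c\mu^{-1/2}$ of each interface. Then $r\in\fH_G$ and $u-r\in V_G$. By (\ref{sup}),
\[
\fa^0[r]+\mu\|\chi_0r\|^2\le C\mu^{1/2}\|\chi_1u'\|^2 .
\]
The restrictions to $F_1$ of elements of $V_G$ lie in $Z$. Hence $\chi_1r\perp V_G$, so that $\|Pr\|\le\|\chi_0r\|$. Both estimates follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contrast}]
Put $\mu=1+\lambda$, and equip $\fH_G$ with the inner product $\langle u,v\rangle=\fa^\ep(u,v)+\mu(u,v)$. Define $K$ by $\langle Ku,v\rangle=(u,v)$, and write
\[
K=\begin{pmatrix}K_0&B\\B^*&K_1\end{pmatrix}
\]
with respect to the orthogonal decomposition $\fH_G=V_G\oplus W$. The operators $K$ and $K_0$ are unitarily equivalent to $(A^\ep_G+\mu)^{-1}$ and $(A_G^0+\mu)^{-1}$, respectively.

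An element $\psi\in W$ minimises $\langle r,r\rangle$ over $r\in\psi+V_G$. On this affine space $\chi_1r'$ and $(1-P)r$ are fixed, so $\psi$ also minimises $\fa^0[r]+\mu\|Pr\|^2$. Since $\|\chi_1\psi'\|^2\le C\ep^2\langle\psi,\psi\rangle$, Lemma \ref{poincare} yields
\[
\|(1-P)\psi\|^2\le C\ep^2\langle\psi,\psi\rangle,\qquad
\|P\psi\|^2\le C\ep^2\mu^{(\nu-3)/2}\langle\psi,\psi\rangle .
\]
For $v\in V_G$ we have $(\psi,v)=(P\psi,v)$ and $\|v\|^2\le\mu^{-1}\langle v,v\rangle$. Therefore
\begin{equation}\label{blocks}
\|K_1\|\le C\ep^2,\qquad\|B\|^2\le C\ep^2\mu^{(\nu-5)/2}.
\end{equation}

Let $x=(\lambda+\mu)^{-1}\in[(2\mu)^{-1},\mu^{-1}]$. If $\ep^2\mu\le c$, then $\|K_1\|\le x/2$, and $R:=B(x-K_1)^{-1}B^*$ satisfies
\[
\|R\|\le C\ep^2\mu^{(\nu-3)/2}\le x/2 .
\]
If $x\in\sigma(K)$, the Schur complement $K_0-x+R$ is not invertible, so $\dist(x,\sigma(K_0))\le\|R\|$. If $x\in\sigma(K_0)$, take unit vectors $v_n\in V_G$ with $(K_0-x)v_n\to0$. The vectors $u_n=v_n+(x-K_1)^{-1}B^*v_n$ have norm at least one and satisfy $(K-x)u_n=(K_0-x+R)v_n$. Hence $\dist(x,\sigma(K))\le\|R\|$.

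In either case the other spectrum contains a point $x'=(\lambda'+\mu)^{-1}$ with $|x-x'|\le\|R\|$, and
\[
|\lambda-\lambda'|=\frac{|x-x'|}{xx'}\le8\mu^2\|R\|\le C\ep^2\mu^{(\nu+1)/2}.\qedhere
\]
\end{proof}

\subsection{The limit of infinite length}

\begin{proof}[Proof of Proposition \ref{length}]
\emph{Step 1: a first-order operator.} Write $A^\ep_G=T^*T$, where the closed operator $T$ is defined as follows. For $\ep>0$, it acts in $L^2(G)$ by $Tu=p^{1/2}(\chi_0+\ep^{-1}\chi_1)u'$, with domain $\fH_G$. In this case $P$ stands for the identity throughout the proof. For $\ep=0$, it acts from $\overline{V_G}$ to $L^2(G\cap F_0)$ by $Tu=p^{1/2}u'$, with domain $V_G$.

The operator $\D_G(u,v):=(T^*v,Tu)$ is self-adjoint. Its spectrum is $\pm\sqrt{\sigma(A^\ep_G)}$, possibly with $0$ added. A positive eigenvalue $k$ of $\D_G$ has the same multiplicity as the eigenvalue $k^2$ of $A_G^\ep$.

Fix $k_0\in\R$ and put $d=\dist(k_0,\sigma(\D_\R))$. Let $\tau_1(G)\le\tau_2(G)$ be the first two min-max values of $(\D_G-k_0)^2$. We shall show that, uniformly in $k_0$ and $\ep$,
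\begin{equation}\label{minmax}
|\tau_j(I)-\tau_j(\Gamma)|\le CL^{-2},\qquad j=1,2 .
\end{equation}

\emph{Step 2: localisation.} Let $\eta$ be a bounded real Lipschitz function with $\chi_1\eta'=0$, supported on a common part of two domains $G,G'$. Suppose that multiplication by $\eta$, followed by extension by zero, maps $\fH_G$ into $\fH_{G'}$ and $\fH_{G'}$ into $\fH_G$. With $\gamma=p^{1/2}\eta'$ we have $T(\eta u)=\eta Tu+\gamma u$. For $v\in\dom T^*$ on $G$ and $\phi\in\dom T$ on $G'$,
\[
(\eta v,T\phi)=(v,T(\eta\phi)-\gamma\phi)=(\eta T^*v-\gamma v,\phi),
\]
so $T^*(\eta v)=P(\eta T^*v-\gamma v)$. Thus, for $U=(u,v)\in\dom\D_G$,
\begin{equation}\label{comm}
(\D_{G'}-k_0)\eta U=(P\oplus1)R_\eta,\qquad R_\eta:=\eta(\D_G-k_0)U+\gamma\,(-v,u).
\end{equation}
If a family of such functions satisfies $\sum\eta_n^2=1$ and $\sum\gamma_n^2\le CL^{-2}$ on $G$, then $\sum\eta_n\gamma_n=0$. The cross terms cancel, and
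\begin{equation}\label{ims}
\sum_n\|\eta_nU\|^2=\|U\|^2,\qquad\sum_n\|R_{\eta_n}\|^2\le\|(\D_G-k_0)U\|^2+CL^{-2}\|U\|^2 .
\end{equation}

\emph{Step 3: proof of (\ref{minmax}).} Let $\{G,G'\}=\{I,\Gamma\}$ and $\ell=\zeta(t)-\zeta(s)\ge L-2$. On $\Gamma$, put $\delta=\zeta-\zeta(s)$ on the first half-line and $\delta=\zeta(t)-\zeta$ on the second. On $I$, let $\delta$ be the minimum of these two functions. Set $\vartheta=\frac\pi2\min\{1,3\delta/\ell\}$.

The function $\cos\vartheta$ equals one at $s$ and $t$, and it is supported on two intervals common to $G$ and $G'$. The function $\sin\vartheta$ vanishes at $s$ and $t$, so it transfers each component of $G$ to a copy of $\R$, where $(\D_\R-k_0)^2\ge d^2$. By (\ref{comm}), (\ref{ims}) and the min-max principle for the direct sum of the target operators,
\begin{equation}\label{one}
\min\{\tau_j(G'),d^2\}\le\tau_j(G)+CL^{-2}.
\end{equation}

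Next, choose $U\neq0$ on $\R$ with $\|(\D_\R-k_0)U\|^2\le(d^2+L^{-2})\|U\|^2$. For $n\in\mathbb Z$, let $\eta_n=\cos\frac\pi2(8\zeta/L-n)$ where $|8\zeta/L-n|\le1$, and $\eta_n=0$ elsewhere. By (\ref{ims}), there is $n$ with $\eta_nU\ne0$ and
\[
\|R_{\eta_n}\|^2\le(d^2+CL^{-2})\|\eta_nU\|^2 .
\]
Both $\eta_nU$ and $R_{\eta_n}$ are supported in an interval of length at most $L/4+2$. For $L\ge20$, two disjoint integer translates of this interval fit inside $I$, and also inside $\Gamma$. Testing with the span of the two translates of $\eta_nU$ gives
\begin{equation}\label{two}
\tau_2(G)\le d^2+CL^{-2},\qquad G=I,\Gamma .
\end{equation}
Together, (\ref{one}) and (\ref{two}) imply (\ref{minmax}). Testing $\fa^\ep$ with a translate of $\eta_n$ also gives
\begin{equation}\label{bottom}
\min\sigma(A_G^\ep)\le CL^{-2}.
\end{equation}

\emph{Step 4: conclusion.} We have $\tau_1(G)=\dist(k_0,\sigma(\D_G))^2$. Hence (i) follows from (\ref{minmax}) with $j=1$, and from (\ref{two}) with $d=0$. The possible extra point $0$ of $\sigma(\D_G)$ is accounted for by (\ref{bottom}).

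For (ii), let $\ep=0$, and let $k\in\sigma(\D_G)$ lie in a gap of length $g$. By Proposition \ref{basic}, the gap contains a point $k_*$ with $\dist(k_*,\sigma(\D_{G'}))\ge g/6$. Take $k_0=(k+k_*)/2$, so that $|k-k_0|<d$. The spectrum of $(\D_G-k_0)^2$ below $d^2$ has total multiplicity at most two. Hence $(k-k_0)^2=\tau_j(G)$ for some $j\le2$. Write $\tau_j(G')=(k'-k_0)^2$ with $k'\in\sigma(\D_{G'})$. Then
\[
\frac g6|k'-k|\le|k'-k_*|\,|k'-k|=\bigl|(k'-k_0)^2-(k-k_0)^2\bigr|\le CL^{-2}.
\]
If $k'>0$, this proves (ii). Otherwise replace $k'$ by $\min\sqrt{\sigma(A^0_{G'})}$. For large $L_0$ this number lies in $[0,k_1]\subset[0,k]$ by (\ref{bottom}), so it is at least as close to $k$.
\end{proof}

We can now complete the proof of Theorem \ref{main}. Let $s=a/\ep$ and $t=b/\ep$, so that $L^{-1}\le C\ep$. Use the inequality $|k-k'|\le|k^2-k'^2|/k$ for $k\ge k_1/2$, and $|k-k'|\le|k^2-k'^2|^{1/2}$ otherwise. Proposition \ref{contrast} then lets us pass between $X^\ep$ and $Z_I:=\sqrt{\sigma(A^0_I)}$, in either direction, with error $C\ep^2k^\nu$ for $k\ge k_1/2$ and $C\ep$ for $k<k_1/2$. Propositions \ref{length}(i) and \ref{basic}(i) let us pass between $Z_I$ and $Y^\ep$ with error $C\ep$. This proves (\ref{est1}).

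Now let $k$ lie in a gap, so that $k\ge k_1$. If $k\in Y^\ep$, the nearest point of $Z_I$ is within $C\min\{\ep,\ep^2/g\}$ of $k$, and (\ref{est2}) follows. If $k\in X^\ep$, take $k'\in Z_I$ with $|k-k'|\le C\ep^2k^\nu$. Either $k'$ lies in the same gap and Proposition \ref{length}(ii) applies, or there is a point of $\sqrt\Sigma$ between $k$ and $k'$. Both alternatives give (\ref{est2}). Finally, (\ref{limset}) follows from (\ref{est1}) and Proposition \ref{basic}(iii). \qed

\section{The edge spectrum and the role of the boundary conditions}

\subsection{Criteria for the presence of edge eigenvalues}

Let $(\beta-1,\alpha)$ be a stiff layer, of length $m=1+\alpha-\beta$. Suppose that, modulo integers,
\[
s=\alpha-m_a,\qquad t=\beta+m_b,\qquad m_a,m_b\in(0,m).
\]
Thus $m_a$ and $m_b$ are the masses of the two stiff end pieces. No assumption is made on the structure of $F_0$ inside $(\alpha,\beta)$. In the setting of \cite{CCG}, where $Q_0=(\alpha,\beta)$, every admissible $\ep$ leads to this situation.

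Let $M(\lambda)=(M_{ij})$ be the transfer matrix of (\ref{ode}) from $\alpha$ to $\beta$, acting on $(u,q)^\top$. It is entire, real for real $\lambda$, and
\begin{equation}\label{Delta}
\det M=1,\qquad2\Delta=M_{11}+M_{22}-\lambda mM_{12}.
\end{equation}
The zeros of $M_{12}$ are real, see Appendix B. If $Q_0=(\alpha,\beta)$, they are the Dirichlet eigenvalues of $-(pu')'$ on the soft layer.

\begin{theorem}\label{edge}
\emph{(i)} If $\fh=\{0\}$, then $\E(s,t)=\{\lambda:M_{12}(\lambda)=0\}\setminus\Sigma$. This set is empty if and only if
\begin{equation}\label{sym}
w(\alpha+\beta-y)=w(y)\quad\text{for a.e.\ }y .
\end{equation}

\emph{(ii)} The set $\E(s,t)$ is non-empty whenever $\fh$ contains a unit vector $\xi$ with
\begin{equation}\label{light}
m_\xi:=|\xi_1|^2m_a+|\xi_2|^2m_b<m/2 .
\end{equation}

\emph{(iii)} If $w$ is constant on $(\alpha,\beta)$, the sufficient condition in \emph{(ii)} is also necessary.
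\end{theorem}

\begin{proof}
(i) Solutions $u$ of (\ref{ode}) are constant on stiff layers. Hence $\lambda\notin\Sigma$ belongs to $\E(s,t)$ exactly when one of the two Floquet solutions vanishes at $\alpha$, that is, when $M_{12}(\lambda)=0$. At a zero of $M_{12}$ we have $M_{11}M_{22}=1$ and $2\Delta=M_{11}+M_{22}$. Such a zero lies in $\Sigma$ if and only if $M_{11}=M_{22}$ there. The criterion (\ref{sym}) now follows from Lemma \ref{krein} in Appendix B.

(ii) Suppose first that $\fh=\C\xi$. Let $e$ equal $\xi_1/m_\xi$ on $(s,\alpha)$ in the first half-line, $\xi_2/m_\xi$ on $(\beta,t)$ in the second, and zero elsewhere. By maximality of the stiff layer, $e$ is the $L^2$-limit of the elements of $V_\Gamma$ equal to $m_\xi^{-1}\xi_j(1-n\delta)_+$ on the $j$th half-line, where $\delta$ is as in Step 3 above. So $e\in\overline{V_\Gamma}$, and its spectral measure $\varrho$ for $A^0_\Gamma$ has total mass $\|e\|^2=1/m_\xi$.

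For non-real $\lambda$, normalise the decaying solutions by $u_+(\alpha)=u_-(\beta)=1$. Then $u_+(\beta)=u_-(\alpha)=z$, and consequently
\[
q_+(s)=\frac{z-M_{11}}{M_{12}}+\lambda m_a,\qquad-q_-(t)=\frac{z-M_{22}}{M_{12}}+\lambda m_b .
\]
Let $u$ equal $\xi_1u_+$ and $\xi_2u_-$ on the two half-lines. If $\phi\in V_\Gamma$ has boundary values $\phi_0\xi$, then $(e,\phi)=\overline{\phi_0}$. Integration by parts gives $\fa^0(u,\phi)-\lambda(u,\phi)=-\Phi(\lambda)(e,\phi)$, where
\begin{equation}\label{Phi}
\Phi(\lambda):=\frac{z-|\xi_1|^2M_{11}-|\xi_2|^2M_{22}}{M_{12}}+\lambda m_\xi .
\end{equation}
Thus $(A_\Gamma^0-\lambda)u=-\Phi e$. Since $(u,e)=1$, we obtain
\begin{equation}\label{stieltjes}
\int\frac{d\varrho(x)}{x-\lambda}=-\frac1{\Phi(\lambda)} .
\end{equation}

On the real set $\{|\Delta|<1\}$ we have $M_{12}\neq0$, and $z$ extends continuously from the upper half-plane with non-real values satisfying $z+\bar z=2\Delta$. Hence $\Phi$ has continuous non-real boundary values there. On this set $\varrho$ is therefore absolutely continuous, with density $\pi^{-1}|\Phi|^{-2}\operatorname{Im}\Phi$. The countable set $\{\Delta=\pm1\}$ carries no mass, since it contains no eigenvalues by Proposition \ref{basic}(i).

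We compare this with the complementary problem, defined by
\[
\tilde\xi=(\xi_2,\xi_1),\qquad\tilde m_a=m-m_b,\qquad\tilde m_b=m-m_a,
\]
and mark the associated objects by a tilde. Its weighted end mass is $m-m_\xi$. By (\ref{Delta}), on $\{|\Delta|<1\}$ we have
\begin{equation}\label{dual}
\overline\Phi+\tilde\Phi=\frac{2\Delta-M_{11}-M_{22}}{M_{12}}+\lambda m=0 .
\end{equation}
It follows that $\varrho$ and $\tilde\varrho$ coincide on $\Sigma$. Subtracting their total masses yields the sum rule
\begin{equation}\label{sumrule}
\varrho(\E)-\tilde\varrho(\tilde\E)=\frac1{m_\xi}-\frac1{m-m_\xi}.
\end{equation}
Under (\ref{light}) the right-hand side is positive, so $\varrho$ has an atom in $\E$.

If $\fh=\C^2$, then (\ref{light}) implies that one of the end masses, say $m_a$, is less than $m/2$. Apply the above with $\xi=(1,0)$. An atom of $\varrho$ gives a decaying solution on $(s,\infty)$ with $u(s)\ne0$ and $q(s)=0$. It therefore belongs to the Neumann edge spectrum as well.

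(iii) Here $M_{11}=M_{22}=\cos\omega$, where $\omega=(\beta-\alpha)\sqrt{\lambda w}$. By (i), the Dirichlet edge spectrum is empty and $M_{12}\ne0$ outside $\Sigma$. For $\fh=\C\xi$, a point $\lambda\in\E$ therefore satisfies $\Phi(\lambda)=0$. By (\ref{Delta}) this reads
\[
\frac{2m_\xi}m=1-\frac{\Delta-z}{\Delta-\cos\omega}.
\]
Both $\Delta-z$ and $\Delta-\cos\omega$ have the sign of $\Delta$, so $m_\xi<m/2$. The case $\fh=\C^2$ reduces to $\xi=(1,0)$ and $\xi=(0,1)$ by (\ref{det}).
\end{proof}

\subsection{When the limit is the Bloch spectrum}

\begin{theorem}\label{class}
Suppose that there is a stiff layer and that $a,b$ are linearly independent over $\mathbb Q$. Let $\ep\to0$ through admissible values.

\emph{(i)} If $\fH\ne H^1_0(a,b)$, then $\lim S^\ep$ does not exist.

\emph{(ii)} If $\fH=H_0^1(a,b)$, then $\lim S^\ep=\Sigma$ if and only if $\chi_0/p$ is a.e.\ even about the mid-point of every stiff layer.
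\end{theorem}

\begin{proof}
By Kronecker's theorem and (\ref{limset}), the set $\Sigma\cup\E(s,t)$ is a limit along admissible values for every pair $s,t$ of points in stiff layers.

(i) Fix a stiff layer and a unit vector $\xi\in\fh$, taking $\xi=(1,0)$ if $\fh=\C^2$. For each value $m_a=m_b\in(0,m/2)$, the proof of Theorem \ref{edge}(ii) gives an atom $\lambda>0$ of $\varrho$ in $\E(s,t)$. By (\ref{stieltjes}), it is a zero of $\Phi$. The first term in (\ref{Phi}) does not depend on the end masses, so different values of $m_a$ give different $\lambda$. The union of the sets $\E(s,t)$ is therefore uncountable. Each of them is countable, so they do not all coincide.

(ii) By periodicity, (\ref{sym}) means that $w$ is even about the mid-point of $(\beta-1,\alpha)$. Necessity thus follows from Theorem \ref{edge}(i). Conversely, under the symmetry assumption $\E(y,y)$ is empty for every $y$ in a stiff layer. Hence $u_\pm(y)\ne0$ at all such points for all $\lambda\notin\Sigma$. So $\E(a/\ep,b/\ep)$ is empty for all admissible $\ep$, and Theorem \ref{main} applies.
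\end{proof}

In the setting of \cite{CCG}, Theorems \ref{main} and \ref{edge}(i) show that the Dirichlet limit along admissible $\ep$ exists for every $(a,b)$. It is the union of $\Sigma$ and the Dirichlet spectrum of the soft layer. For an explicit example, let $Q_0=(\frac14,\frac34)$, with $p=4$ on $(\frac14,\frac7{12})$ and $p=1$ on the rest of the cell. The function
\[
u(y)=\sin\tfrac{3\pi}2\bigl(y-\tfrac14\bigr)\ \text{ on }\bigl(\tfrac14,\tfrac7{12}\bigr),\qquad
u(y)=\cos3\pi\bigl(y-\tfrac7{12}\bigr)\ \text{ on }\bigl(\tfrac7{12},\tfrac34\bigr)
\]
is a Dirichlet eigenfunction of the soft layer with eigenvalue $9\pi^2$. Its fluxes are $q(\frac14)=6\pi$ and $q(\frac34)=-3\pi$, so $\Delta(9\pi^2)=-5/4$. Thus $9\pi^2$ belongs to $\lim S^\ep$ but not to $\Sigma$.

There are also counterexamples with $p\equiv1$. Take Neumann conditions, $a=0$, and $Q_0=(\alpha,\beta)$ with $0<\alpha<1-\beta$. Then $m_a=\alpha<m/2$ for every $\ep$, so a fixed point outside $\Sigma$ lies within $O(\ep^2)$ of $S^\ep$.

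The argument in \cite[Section 3]{CCG} ends by expressing a limit eigenvalue as an average of Bloch eigenvalues. Such an average may lie in a gap, so that argument does not exclude the points found here.

\section{Optimality of the estimates}

\begin{theorem}\label{sharp}
\emph{(i)} For every medium, every $\fh$ and all small $\ep$, some point of $[0,k_1]\subset Y^\ep$ is at distance at least $c\ep/(b-a)$ from $X^\ep$.

\emph{(ii)} Let $Q_0=(\frac14,\frac34)$, $p\equiv1$, $\fh=\{0\}$ and $\ep^{-1}\in\mathbb N$. For every sufficiently large odd multiple $k$ of $\pi$ with $k\le\ep^{-2/3}$, there is an interval of length one for which $k\in X^\ep$ and $\dist(k,Y^\ep)\ge c\ep^2k^3$.

\emph{(iii)} Let $Q_0=(\frac14,\frac34)$, $(a,b)=(0,1)$, $\fh=\{0\}$ and $\theta\in(0,1]$. There are coefficients $p_j$ with values in $\{1,4\}$, admissible $\ep_j\to0$ and frequencies $\kappa_j\in X^{\ep_j}$ such that
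\[
\ep_j\kappa_j\to2\theta,\qquad\liminf_{j\to\infty}\dist(\kappa_j,Y^{\ep_j})\ge\frac{4\theta^2}{3\pi}.
\]

\emph{(iv)} Fix any medium with a stiff layer, and let $\fh=\{0\}$. There are $\ep_j\to0$, intervals of length between $1$ and $2$ for which $\ep_j$ is admissible, and frequencies $\kappa_j\in X^{\ep_j}$, such that $\ep_j\kappa_j$ is bounded and $\dist(\kappa_j,Y^{\ep_j})$ is bounded away from zero.
\end{theorem}

Parts (i)--(iii) show that, with constants as uniform as in Theorem \ref{main}, neither the term $\ep$ nor either value of $\nu$ can be improved. Part (ii) with $k$ fixed shows that the order $\ep^2$ in (\ref{est2}) is attained. Part (iv) shows that in no medium with a stiff layer does the approximation extend to all frequencies $O(\ep^{-1})$.

\begin{proof}
(i) Comparison with the Neumann Laplacian gives, for $\ep\in[0,1]$,
\begin{equation}\label{count}
\#\bigl(\sigma(A^\ep_I)\cap[0,k^2]\bigr)\le1+CLk .
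\end{equation}
Hence $[0,k_1]$ contains an interval of length $c/L$ that is free of $X^\ep$.

In (ii) and (iii) we use the variables $(u,q/k)$, where $q=p(\chi_0+\ep^{-2}\chi_1)u'$ for $\ep>0$. With $p=1$ on the stiff layer, its transfer matrix is
\[
\Theta_\ep=\begin{pmatrix}\cos(\ep k/2)&\ep\sin(\ep k/2)\\-\ep^{-1}\sin(\ep k/2)&\cos(\ep k/2)\end{pmatrix},\qquad
\Theta_0=\begin{pmatrix}1&0\\-k/2&1\end{pmatrix}.
\]

(ii) Define $h\in(0,\pi/(4k))$ by
\begin{equation}\label{h}
\cot kh+\tan kh=(1-\ep^2)\ep^{-1}\tan(\ep k/2).
\end{equation}
Then $h\asymp k^{-2}$. Take $a=\ep s$ and $b=a+1$, where $s=\frac34-h$. The cell $(s,s+1)$ consists of soft, stiff and soft pieces of lengths $h$, $\frac12$ and $\frac12-h$. Multiply their transfer matrices and use $\cos(k/2)=0$. For the solution with $u(s)=0$, this shows that $u(s+1)$ is a multiple of
\[
1-(1-\ep^2)\ep^{-1}\tan(\ep k/2)\sin kh\cos kh,
\]
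which is zero by (\ref{h}). The solution thus vanishes on $s+\mathbb Z$, and $k\in X^\ep$.

Let $|k'-k|\le1$. Since $\Delta(k'^2)=\cos(k'/2)-\frac{k'}4\sin(k'/2)$ and $k$ is large, we have $k'^2\notin\Sigma$. If $k'^2\in\E(s,s)$, then a non-zero solution of (\ref{ode}) vanishes at $s$ and $s+1$, which means that
\[
\Psi(k'):=\cot k'h+\cot k'(\tfrac12-h)-k'/2=0 .
\]
On $[k-1,k+1]$ we have $|\Psi'|\le C$, because $h\asymp k^{-2}$. On the other hand, (\ref{h}) and $\tan x\ge x+x^3/3$ give
\[
\Psi(k)\ge(1-\ep^2)\ep^2k^3/24-\ep^2k/2\ge\ep^2k^3/48 .
\]
This proves (ii).

(iii) Put $h=1/(6j)$. Fill the soft layer with $j$ copies of a block in which $p_j=4$ on a length $2h$ and then $p_j=1$ on a length $h$. With $\varphi=kh$, the transfer matrix of one block is
\[
N=\begin{pmatrix}\cos^2\varphi-2\sin^2\varphi&\frac32\sin\varphi\cos\varphi\\[2pt]-3\sin\varphi\cos\varphi&\cos^2\varphi-\frac12\sin^2\varphi\end{pmatrix}.
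\]
Choose integers $\ep_j^{-1}$ with $3\pi j\ep_j\to2\theta$. Let $k=3\pi j+x$, with $x$ in a bounded real set, so that $\varphi=\pi/2+hx$. The eigenvalues $n_+,n_-$ of $N$ tend to $-2$ and $-\frac12$. The projection $\Pi=(N-n_-)/(n_+-n_-)$ satisfies $\tr\Pi=1$, $\Pi_{12}=hx(1+o(1))$ and $\Pi_{21}=O(h)$. Since $N^j=n_+^j\Pi+n_-^j(1-\Pi)$ and the entries of $\Theta_{\ep_j},\Theta_0$ are $O(j)$, we have, locally uniformly in $x$,
\[
n_+^{-j}\tr(\Theta_{\ep_j}N^j)\to\cos\theta-\frac{\pi x}4\,\frac{\sin\theta}\theta,\qquad
n_+^{-j}\tr(\Theta_0N^j)\to1-\frac{\pi x}4 .
\]
The first trace therefore vanishes at points $x_j\to\frac4\pi\theta\cot\theta$. The corresponding frequencies lie in $\sqrt{\sigma(A_\R^{\ep_j})}$. By Proposition \ref{length}(i), they are within $C\ep_j$ of points $\kappa_j\in X^{\ep_j}$.

By the second limit, the points of $\sqrt\Sigma$ with bounded $x$ satisfy $x\to4/\pi$. Edge frequencies satisfy $(N^j)_{12}=(n_+^j-n_-^j)\Pi_{12}=0$, which for bounded $x$ and large $j$ forces $x=0$. The claim follows, because $\min\{\theta\cot\theta,\,1-\theta\cot\theta\}\ge\theta^2/3$.

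(iv) In this part the constants may depend on the medium. We first show that $\Sigma$ has density zero. In the proof of Theorem \ref{edge}(ii), take $\xi=(1,1)/\sqrt2$ and $m_a=m_b=m/2$. Then $\tilde\Phi=\Phi$, so $\Phi$ is purely imaginary a.e.\ on $\Sigma$ by (\ref{dual}). By (\ref{stieltjes}), the function $v=\arg(-1/\Phi)$ is harmonic in the upper half-plane with values in $(0,\pi)$, and $v(i\Lambda)\to\pi/2$ as $\Lambda\to\infty$. Its boundary values are $0$ on $(-\infty,0)$ and $\pi/2$ a.e.\ on $\Sigma$. The Poisson formula gives
\[
v(i\Lambda)\le\frac\pi2-\frac12\int_\Sigma\frac{\Lambda\,dx}{x^2+\Lambda^2},
\]
whence $|\Sigma\cap[0,\Lambda]|=o(\Lambda)$.

Fix $s$ in a stiff layer $J$, and let $Y=\sqrt{\Sigma\cup\E(s,s)}$ for $\fh=\{0\}$. As $\kappa\to\infty$, the set $Y\cap[\kappa,2\kappa]$ has measure $o(\kappa)$. It has $O(\kappa)$ components by (\ref{count}), since band edges and edge eigenvalues are periodic, antiperiodic or Dirichlet eigenvalues of one cell. Hence there are arbitrarily large $k$ with $\dist(k,Y)\ge c$.

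Let $\lambda_n(\ep)$ be the eigenvalues of the periodic problem on a unit cell containing $J$. They are continuous in $\ep\in[0,1]$; at $\ep=0$ this follows from (\ref{blocks}) with $\mu=1$. For $k$ as above, choose $n$ with $\lambda_n(0)<k^2<\lambda_{n+1}(0)$. The first $n$ limit eigenfunctions are constant on $J$, so their span has an $(n-1)$-dimensional subspace of functions vanishing on $J$. Add to it the first two Dirichlet modes of the Laplacian on $J$. The min-max principle gives $\lambda_{n+1}(C/k)\le k^2$ for a suitable $C$.

Thus $\lambda_{n+1}(\ep)=k^2$ for some $\ep\in(0,C/k]$, and so $k^2\in\sigma(A_\R^\ep)$. Take $a=\ep s$ and $b=a+\ep\lceil\ep^{-1}\rceil$. Then $Y^\ep=Y$, while $\dist(k,X^\ep)\le C\ep$ by Proposition \ref{length}(i). Letting $k\to\infty$ proves (iv).
\end{proof}

\appendix
\section{The domain of the limit operator}

\begin{proof}[Proof of Lemma \ref{flux}]
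Let $A_G^0u=f$, and let $q$ be a primitive of $-f$ on a component of $G$. For every $\phi\in V_G$ with compact support in that component,
\[
\int\chi_0(pu'-q)\overline{\phi'}=0 .
\]
Here $\phi'$ can be any compactly supported $L^2$ function of mean zero that vanishes on $F_1$. Hence $pu'-q$ is a.e.\ constant on the soft part of the component, and we choose the primitive so that this constant is zero. Then $u'=wq$.

On any interval $J$ of length between $1$ and $2$,
\[
\|q\|_{L^2(J)}\le C\bigl(\|\chi_0q\|_{L^2(J)}+\|q'\|_{L^2(J)}\bigr),
\]
so $q\in H^1(G)$. Whenever $u,q\in H^1(G)$ satisfy $u'=wq$, and $\phi\in V_G$, we have
\[
\fa^0(u,\phi)=\int_Gq\overline{\phi'}=-(q',\phi)-q(s)\overline{\phi(s)}+q(t)\overline{\phi(t)},
\]
without the boundary terms if $G=\R$. Taking functions of $\zeta$, we see that the boundary values of elements of $V_G$ fill $\fh$. The identity therefore gives both (\ref{bc}) and the converse statement.
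\end{proof}

\section{A criterion for symmetry}

We use the following special case of Krein's uniqueness theorem for strings, see \cite{KW}. Let $w\ge0$ be integrable on $(0,l)$, and let $\phi,\psi$ solve $-q''=\lambda wq$ with $\phi(0)=\psi'(0)=1$ and $\phi'(0)=\psi(0)=0$. Then the function $\lambda\mapsto\psi(l,\lambda)/\phi(l,\lambda)$ determines $w$ almost everywhere. In terms of the transfer matrix of (\ref{ode}) over $(0,l)$, this function is $-M_{21}/(\lambda M_{22})$. Hence the transfer matrix determines $w$.

\begin{lemma}\label{krein}
In the setting of Theorem \ref{edge}, condition (\ref{sym}) holds if and only if $M_{11}=M_{22}$ at every zero of $M_{12}$.
\end{lemma}

\begin{proof}
Reflecting $w$ in the mid-point of an interval interchanges the diagonal entries of the transfer matrix and preserves the other two. So (\ref{sym}) implies $M_{11}\equiv M_{22}$.

For the converse, let $(u,q)$ be a non-zero solution of (\ref{ode}) with $u(\beta)=0$. Then $u\not\equiv0$ on $(\alpha,\beta)$, and
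\[
\operatorname{Im}\bigl(q(\alpha)\overline{u(\alpha)}\bigr)=\operatorname{Im}\lambda\int_\alpha^\beta|u|^2 .
\]
Hence $M_{12}$ has only real zeros, and the meromorphic function $-M_{11}/M_{12}=q(\alpha)/u(\alpha)$ maps the upper half-plane into itself. By reflection, so does $-M_{22}/M_{12}$. The poles of these two functions are simple, and by hypothesis they have the same poles and residues. By the Nevanlinna representation, their difference is a real affine function. It vanishes at $\lambda=0$, where $M_{11}=M_{22}=1$ and $M_{12}>0$. Thus
\[
M_{11}-M_{22}=\kappa\lambda M_{12}
\]
for some real $\kappa$. After a reflection, if necessary, we may assume that $\kappa\ge0$.

Extend $w|_{(\alpha,\beta)}$ by zero to $(\alpha-\kappa,\beta)$. The transfer matrix over the longer interval is
\[
M\begin{pmatrix}1&0\\-\kappa\lambda&1\end{pmatrix},
\]
and its diagonal entries are equal. The extended weight and its reflection therefore have the same transfer matrix, so they coincide by Krein's theorem. If $\kappa>0$, it follows that $w=0$ a.e.\ in a left neighbourhood of $\beta$. This contradicts the maximality of the stiff layer $(\beta,\alpha+1)$. Hence $\kappa=0$, and (\ref{sym}) holds.
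\end{proof}

\end{document}
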